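\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\bm{1}}
\newcommand{\ba}{\bm{a}}
\newcommand{\bx}{\bm{x}}
\newcommand{\bq}{\bm{q}}
\newcommand{\br}{\bm{r}}
\newcommand{\bt}{\bm{\theta}}
\newcommand{\bxi}{\bm{\xi}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tL}{\widetilde{L}}
\newcommand{\tQ}{\widetilde{Q}}
\newcommand{\Gp}{\Gamma^{\mathrm{pub}}}
\newcommand{\Ge}{\Gamma^{\mathrm{eff}}}
\newcommand{\Gs}{\Gamma^{\mathrm{sp}}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Information Design for Adaptive Organizations\\ beyond Public Signals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Tamura (2025) finds the best public signal for an organization of $n$ agents who adapt to local states and coordinate on a graph. This paper removes the restriction to public signals, a problem that he left open. Unless coordination is irrelevant, no public signal is optimal. For a complete synergy graph and an arbitrary incentive graph, I prove three sharp bounds. The optimal signal secures more than $1/4$ of the efficient gain. The incentive graph changes its value by a factor of less than $2$. It improves on the best public signal by a factor of at most $(1+\sqrt n)^2/4$. An explicit Laplacian filter is optimal at every level of the coordination motive if and only if the incentive graph is walk-regular. For large organizations with nearly regular graphs, I obtain the optimal gain in closed form. This formula holds for all such organizations exactly when the distribution of the local states is infinitely divisible. Every distribution with finite variance attains at least $8/9$ of it, and this constant is also sharp.
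\end{abstract}

\section{Introduction}

A head office that knows the local conditions of its divisions can make one announcement to all of them, or it can brief each division separately. Announcements are simple and cannot be undone by leaks. To choose between the two, the head office needs to know what the best briefings contain and how much they add.

\citet{T25} solves the announcement problem. In his model, each agent tries to match a normally distributed local state and the actions of his neighbors in an \emph{incentive graph}. The principal values adaptation, and she values coordination along a \emph{synergy graph}. Tamura's main result concerns a complete synergy graph. The best public signal then discloses the average state and those Laplacian principal components of the state whose eigenvalues reach a cutoff. He leaves the design of private signals open.

In this paper, I optimize over all signals. For arbitrary graphs, public signals are strictly suboptimal as soon as either graph has an edge. When the incentive graph is contained in the synergy graph, an optimal signal must withhold the average state from some agent, although the best public signal always discloses it.

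For a complete synergy graph, a smooth filter takes the place of the eigenvalue cutoff. It exaggerates the average state and gives positive weight to every other component. Theorem~\ref{thm:filter} determines exactly when this filter is optimal. Outside the class of walk-regular graphs, it also shows that no outcome that is diagonal in the Laplacian eigenbasis is optimal, except at finitely many values of the coordination motive.

The main result, Theorem~\ref{thm:bounds}, covers every incentive graph, every number of agents and every coordination motive. The empty graph is the worst incentive graph, the complete graph is the best, and their gains differ by a factor of less than two. The principal always obtains more than a quarter of what she could obtain by dictating actions, whereas the share obtained by public signals can be of order $1/n$. The largest possible ratio of the optimal gain to the optimal public gain is exactly $(1+\sqrt n)^2/4$.

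Finally, I drop both normality and completeness of the synergy graph in large organizations with nearly regular graphs (Theorem~\ref{thm:large}). The principal tells each agent his own state plus an error that is common to everyone. Agents then adapt cautiously, as she wishes, and the error causes no miscoordination.

\paragraph{Related literature}
The public benchmark is due to \citet{T18,T25}. \citet{MS} and \citet{KS} study public quadratic persuasion under other priors.

The closest work on private signals is by \citet{MU} and \citet{SY}. Building on \citet{BM}, the former reduce linear-quadratic-Gaussian information design to a semidefinite program, prove strong duality, and show that an optimum inherits the symmetries of the network. The latter certify optimal signals in fully symmetric games through a one-variable minimization. Lemma~\ref{lem:dual} is a special case of this duality theory, and for vertex-transitive graphs the optimality of my filter follows from their methods. The contributions here are the exact range of that solution, the sharp bounds for graphs with no symmetry, and the results for non-normal states.

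Several ingredients have precedents. \citet{BHM} show that aggregate volatility is maximized by signals that confound own and aggregate shocks and overweight the latter. My example attaining $(1+\sqrt n)^2/4$ is a finite version of their signal. Mixing an individual state with an extraneous common shock is the mechanism of \citet{BWW}. The proof of Theorem~\ref{thm:bounds}(iii) uses Hilbert-space geometry of the kind that \citet{ABST} apply to posterior beliefs. \citet{DX} find a gap of order $n$ between private and public persuasion with binary actions and no externalities. The link between linear conditional expectations and powers of characteristic functions appears in \citet{AVR}.

\section{Model}

Payoffs are those of \citet{T25}. There are $n\ge2$ agents with actions $\ba\in\mathbb R^n$ and local states $\bx\in\mathbb R^n$. Agent $i$ and the principal receive
\begin{align*}
u_i(\ba,\bx)&=-(a_i-x_i)^2-\beta\sum_j g_{ij}(a_i-a_j)^2,\\
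v(\ba,\bx)&=-\sum_i(a_i-x_i)^2-\beta\sum_i\sum_j\tilde g_{ij}(a_i-a_j)^2,
\end{align*}
where $\beta>0$. The incentive graph $G=[g_{ij}]$ and the synergy graph $\tG=[\tilde g_{ij}]$ are simple and undirected. Their degrees are $d_i$ and $\tilde d_i$, and $\delta$ is the largest degree in either graph. I write $K_n$ for the complete graph, $O_n$ for the empty graph, and $G\subseteq\tG$ if $g_{ij}\le\tilde g_{ij}$ for all $i,j$.

The local states are independent and identically distributed, with mean zero and variance one. This is a normalization: a common mean shifts all actions, and the variance scales all payoffs. The states are normal until Section~\ref{sec:ext}. Averages over agents are written $\bar x$ and $\bar a$.

The principal commits to a \emph{signal}, which is any collection $(s_1,\dots,s_n)$ of random elements jointly distributed with $\bx$. Agent $i$ observes only $s_i$, and his strategy is a square-integrable function of $s_i$. The signal is \emph{public} if all the $s_i$ coincide.

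\section{Preliminaries}

This section sets out the equilibrium, the public benchmark and the duality used below. All proofs are in the Appendix.

\subsection{Equilibrium and efficiency}

Let $L$ and $\tL$ be the Laplacian matrices of $G$ and $\tG$, and put
\[
Q=I+\beta L,\qquad B=Q^{-1},\qquad \tQ=I+2\beta\tL .
\]
Then $Q,\tQ\succeq I$ and $Q\one=\tQ\one=\one$. If $G\subseteq\tG$, then $\tQ\succeq Q$.

A \emph{profile} is any square-integrable random vector $\ba$ jointly distributed with $\bx$. Write $|\cdot|$ for the Euclidean norm, $\|\ba\|^2=\E|\ba|^2$, and $\|\cdot\|_F$ for the Frobenius norm. The principal's \emph{gain} over no information is
\[
U(\ba)=\E[v(\ba,\bx)-v(\bm0,\bx)]=\E[2\ba'\bx-\ba'\tQ\ba].
\]
It is uniquely maximized by the efficient profile $\tQ^{-1}\bx$, whose gain is denoted by $\Ge$.

A profile of strategies is an equilibrium if and only if
\begin{equation}\label{eq:foc}
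\E[(\bx-Q\ba)_i\mid s_i]=0\qquad\text{for all }i.
\end{equation}
This says that $\ba$ is the orthogonal projection of $B\bx$ onto the space of strategy profiles, for the inner product $\E[\ba'Q\bm b]$. Hence each signal has a unique equilibrium \citep{R62}, which I call its \emph{outcome}. Let $\Gamma$ be the supremum of $U$ over all outcomes.

Define the \emph{slack} of agent $i$ by $r_i(\ba)=\E[a_i(\bx-Q\ba)_i]$. Every outcome has $\br(\ba)=\bm0$. Summing these equations gives
\begin{equation}\label{eq:basic}
\E[\ba'\bx]=\E[\ba'Q\ba],\qquad \|\ba\|^2\le n,\qquad U(\ba)=\E[\ba'(2Q-\tQ)\ba].
\end{equation}
Approximate solutions of \eqref{eq:foc} have approximately the equilibrium gain, whether or not the states are normal.

\begin{lemma}\label{lem:stable}
Fix a signal with outcome $\ba$. Let $\ba^0$ be a profile of strategies with $\|\ba^0\|^2\le n$, and put $e_i=\E[(\bx-Q\ba^0)_i\mid s_i]$. Then $|U(\ba)-U(\ba^0)|\le(4+8\beta\delta)\sqrt n\,\|\bm e\|$.
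\end{lemma}

\subsection{The public benchmark}

Let $V=B(2Q-\tQ)B$, and obtain $V_+$ from $V$ by replacing its negative eigenvalues by zero. \citet{T18,T25} shows that a best public signal discloses the components of $\bx$ along the eigenvectors of $V$ with nonnegative eigenvalues. This signal discloses $\bar x$, and its gain is $\Gp=\tr V_+\ge1$.

Let $0=\lambda_1\le\dots\le\lambda_n\le n$ be the eigenvalues of $L$, with orthonormal eigenvectors $\bq_j$ and $\bq_1=\one/\sqrt n$. When $\tG=K_n$, put
\[
t=2\beta n,\qquad \kappa_j=1+\beta\lambda_j,\qquad \tilde\kappa_1=1,\qquad \tilde\kappa_j=1+t\quad(j\ge2).
\]
The $\bq_j$ are then eigenvectors of $Q$, $\tQ$ and $V$, with eigenvalues $\kappa_j$, $\tilde\kappa_j$ and $\omega_j=(2\kappa_j-\tilde\kappa_j)/\kappa_j^2$. Note that $\kappa_j\le\tilde\kappa_j$. For $j\ge2$, the statistic $\bq_j'\bx$ is disclosed when $\beta^{-1}\ge2(n-\lambda_j)$ \citep[Proposition~6]{T25}.

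\subsection{Duality}

For $\bt\in\mathbb R^n$, put $\Theta=\mathrm{diag}(\bt)$ and $M=\tQ-\Theta Q-Q\Theta$, and define
\[
\ell_{\bt}(\ba)=U(\ba)-2\bt'\br(\ba)=\E[2\ba'(I-\Theta)\bx-\ba'M\ba].
\]
This function equals $U$ on outcomes. It is useful to note that
\begin{equation}\label{eq:M1}
M\one=\one-\bt-Q\bt .
\end{equation}

\begin{lemma}[cf.\ \citealp{MU}]\label{lem:dual}
Suppose that the states are normal.
\begin{enumerate}
\item[(i)] The set of pairs $(U(\ba),\br(\ba))$, taken over all profiles, is convex. If $(g,\bm0)$ belongs to it, then some outcome has gain $g$.
\item[(ii)] An optimal signal exists. There is a $\bt$ such that $\Gamma=\max_{\ba}\ell_{\bt}(\ba)$, $M\succeq0$, and every optimal outcome satisfies $M\ba=(I-\Theta)\bx$.
\end{enumerate}
\end{lemma}

\section{General results}

The results of this section do not require a complete synergy graph.

\subsection{Public signals and the average state}

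\begin{proposition}\label{prop:never}
If $G$ or $\tG$ has an edge, then $\Gamma>\Gp$. If in addition $G\subseteq\tG$, then no optimal signal informs every agent of $\bar x$.
\end{proposition}

Agents who all know $\bar x$ follow it one for one, which is efficient. A small distortion of this response therefore has a second-order cost. It changes their incentives to the first order, and the principal can exploit this.

\subsection{Approximate optimality of full revelation}

When the coordination motive is weak, the loss from using a public signal is small.

\begin{proposition}\label{prop:full}
If $G\subseteq\tG$, $\delta\ge1$ and $\beta\le1/(4\delta)$, then full revelation has gain at least $\Gamma-n/\sqrt\delta$.
\end{proposition}

The threshold cannot be raised. For $G=O_n$, $\tG=K_n$ and $\beta=c/n$ with $c>1/4$, Theorem~\ref{thm:large} shows that every public signal loses an amount of order $n$. Among public signals, by contrast, full revelation stays optimal up to $c=1/2$.

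\subsection{Local signals}

Call a signal \emph{local} if $s_i=b_ix_i+\xi_i$, where $\bxi$ is a centered normal vector independent of $\bx$. Such a signal tells no agent anything about another agent's state.

\begin{proposition}\label{prop:local}
For any $(G,\tG)$, some local signal has gain at least $\Gamma-8\beta\sqrt\delta\,(1+\beta\delta)\,n$.
\end{proposition}

When $\beta$ is of order $1/n$, the loss is $O(\sqrt n)$, uniformly over graphs. To first order, the principal thus needs no statistic that combines different states. She needs only to correlate the agents' errors.

\section{Optimal signal for complete synergy graphs}

Throughout this section, $\tG=K_n$, so that $\Ge=1+(n-1)/(1+t)$. I write $\Gamma(G)$ when comparing incentive graphs at fixed $n$ and $\beta$.

\subsection{Characterization}

For $\theta<1/2$, define
\[
F_G(\theta)=\sum_{j=1}^n\frac{(1-\theta)^2}{\tilde\kappa_j-2\theta\kappa_j}.
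\]
The proof of the next theorem shows that $F_G$ has a unique minimizer $\theta^*$ and that $0<\theta^*<1/2$. Put
\begin{equation}\label{eq:filter}
\Gs=F_G(\theta^*),\qquad \alpha_j=\frac{1-\theta^*}{\tilde\kappa_j-2\theta^*\kappa_j},\qquad \ba^*=\sum_{j=1}^n\alpha_j(\bq_j'\bx)\,\bq_j .
\end{equation}
A graph is \emph{walk-regular} if, for each length, all vertices have the same number of closed walks of that length. Equivalently, every power of $L$ has a constant diagonal. Vertex-transitive graphs and strongly regular graphs have this property.

\begin{theorem}\label{thm:filter}
For every $G$ and $\beta$, $\Gamma\le\Gs$, and the following are equivalent:
\begin{enumerate}
\item[(a)] $\Gamma=\Gs$;
\item[(b)] some optimal outcome has the form $\sum_jc_j(\bq_j'\bx)\bq_j$ with constants $c_j$;
\item[(c)] $\sum_j\alpha_j(1-\kappa_j\alpha_j)\,q_j(i)^2=0$ for every agent $i$.
\end{enumerate}
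When they hold, $s_i=a_i^*$ is an optimal signal and $\ba^*$ is the unique optimal outcome. If $G$ is walk-regular, they hold for all $\beta$. Otherwise, they hold for at most finitely many $\beta$.
\end{theorem}

The outcome of the best public signal has the form in (b), with $c_1=1$ and $c_j\in\{0,1/\kappa_j\}$. In \eqref{eq:filter}, $\alpha_1>1$, so the organization overreacts to the average state. The other weights are positive and increase smoothly with $\lambda_j$.

\subsection{Sharp bounds for all incentive graphs}

\begin{theorem}\label{thm:bounds}
For every $n\ge2$, $\beta>0$ and $G$, the following hold.
\begin{enumerate}
\item[(i)] $\Gamma(O_n)\le\Gamma(G)\le\Gs(G)\le\Gamma(K_n)<2\,\Gamma(O_n)$. The first inequality is strict unless $G=O_n$, and the third is strict unless $G=K_n$.
\item[(ii)] $\Gamma(G)>\frac14\Ge$.
\item[(iii)] $\displaystyle\Gamma(G)\le\frac14\Big(\sqrt{\tr B}+\sqrt{\Gp(G)}\Big)^2\le\frac{(1+\sqrt n)^2}{4}\,\Gp(G)$.
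\end{enumerate}
The constants $2$ and $1/4$ in (i) and (ii) are best possible. The two ends of (iii) are equal if and only if $G=O_n$ and $\beta=1/(2n)$.
\end{theorem}

The difficult step is the first inequality in (i). Adding links changes the equilibrium conditions, so recommendations that were followed before need not be followed afterward. I construct one profile for each subset $T$ of the agents. Each is at least as good as the optimum for $O_n$. Whatever the graph, its slack is nonpositive on $T$ and nonnegative outside $T$. Since all sign patterns occur, some mixture of these $2^n$ profiles has zero slack, and Lemma~\ref{lem:dual} turns the mixture into a signal.

\subsection{Examples}

\paragraph{Empty graphs}
Let $G=O_n$ and $\beta=1/(2n)$. The optimal signal recommends
\[
a_i^*=\tfrac12\big(x_i+\sqrt n\,\bar x\big).
\]
For $n=100$, the public gain is $1$, the optimal gain is $30.25$, and the efficient gain is $50.5$.

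\paragraph{Ring graphs}
Rings are walk-regular, so \eqref{eq:filter} is optimal, with Laplacian eigenvalues $2-2\cos(2\pi k/n)$ for $0\le k<n$. For fixed $t>1$ and large $n$, the best public signal discloses only $\bar x$ and gains $1$. The optimal gain is $n/(4t)+o(n)$ by Theorem~\ref{thm:large}.

\paragraph{Star graphs}
For $n\ge3$ and $\beta>1/(2(n-1))$, the public gain is $1+(1+t/2)^{-2}<2$. The star is not walk-regular, but Theorem~\ref{thm:bounds} guarantees a gain above $n/(4(1+t))$.

\section{Extensions}\label{sec:ext}

\subsection{Large organizations with arbitrary state distributions}

Now let the local states be independent draws from a fixed distribution $P$ with mean zero and variance one. Call a sequence $(G_n,\tG_n,\beta_n)$ with $n\to\infty$ \emph{nearly regular} with parameters $t>0$ and $\eta$ if $G_n\subseteq\tG_n$, $\beta_n\to0$, $\beta_n\delta_n$ is bounded, and
\[
\frac1n\sum_i\Big[(\beta_nd_i-\eta)^2+(2\beta_n\tilde d_i-t)^2\Big]\longrightarrow0 .
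\]
Necessarily $0\le\eta\le t/2$. The synergy graphs need not be complete. If they are, and $\beta_n=t/(2n)$, the definition covers all incentive graphs with $o(n^2)$ edges, with $\eta=0$. It also almost surely covers Erd\H{o}s--R\'enyi graphs with link probability $p$, with $\eta=pt/2$.

Define $k^*=\max\{0,\,2t-3\eta-1\}$ and
\[
\gamma=\max_{0\le b\le1/(1+\eta)}\big[b-(t-\eta)b^2\big]=
\begin{cases}
\dfrac{1+2\eta-t}{(1+\eta)^2}&\text{if }2t\le1+3\eta,\\[2ex]
\dfrac1{4(t-\eta)}&\text{if }2t>1+3\eta.
\end{cases}
\]
The maximizer is $b^*=1/(1+\eta+k^*)$.

\begin{theorem}\label{thm:large}
\begin{enumerate}
\item[(i)] For every $P$ and every nearly regular sequence,
\[
\tfrac89\,\gamma\le\liminf\Gamma/n\le\limsup\Gamma/n\le\gamma .
\]
The constant $8/9$ is attained when $x_i=\pm1$, $G_n=O_n$, $\tG_n=K_n$ and $\beta_n=1/(3n)$.
\item[(ii)] $\Gamma/n\to\gamma$ along every nearly regular sequence if and only if $P$ is infinitely divisible. In that case, let $\phi$ be the characteristic function of $P$. The signal $s_i=x_i+\zeta$ is asymptotically optimal, where $\zeta$ is independent of $\bx$ and has characteristic function $\phi^{k^*}$.
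\item[(iii)] For normal states, $\Gp/n\to\max\{0,1+2\eta-t\}/(1+\eta)^2$. Thus public signals are asymptotically optimal if and only if $2t\le1+3\eta$.
\end{enumerate}
\end{theorem}

To use the signal in (ii), the principal needs to know nothing about the two graphs except their average degrees. The guarantee in (i) comes from taking $\zeta$ to be a sum of $\lfloor k^*\rfloor$ or $\lceil k^*\rceil$ fictitious local states.

\subsection{Exchangeable states}

A version of Theorem~\ref{thm:bounds}(ii) holds without normality, independence, regularity or large $n$.

\begin{proposition}\label{prop:exch}
Suppose that $\tG=K_n$ and that the local states are exchangeable, with mean zero and finite variance. Then $\Gamma\ge\frac16\Ge$ for every $n$, $\beta$ and $G$.
\end{proposition}

\section{Conclusion}

In an adaptive organization, restricting the principal to public signals can cost all but a vanishing share of the value of information. With a complete synergy graph, private signals recover a fixed share of that value on every incentive graph, provided that agents do not pass their messages on.

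Three questions are not settled here. For a finite graph that fails condition (c) of Theorem~\ref{thm:filter}, I give bounds but no closed form, and the exact optimum must be computed from the program of \citet{MU}. I do not know the largest ratio $\Gamma/\Gp$ for incomplete synergy graphs. Nor do I know the best constant in Proposition~\ref{prop:exch}, which lies between $1/6$ and $1/4$.

\appendix
\section*{Appendix}

Auxiliary symbols are local to the proof in which they are introduced.

\section{Proofs of the preliminary and general results}

\begin{proof}[Proof of Lemma~\ref{lem:stable}]
Put $\bm h=\ba-\ba^0$. By \eqref{eq:foc},
\[
\|\bm h\|^2\le\E[\bm h'Q\bm h]=\E[\bm h'(\bx-Q\ba^0)]=\E[\bm h'\bm e],
\]
so $\|\bm h\|\le\|\bm e\|$. Now use $U(\ba)-U(\ba^0)=\E[\bm h'(2\bx-\tQ(\ba+\ba^0))]$ and $\tQ\preceq(1+4\beta\delta)I$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dual}]
Both $U$ and $\br$ are linear in the second-moment matrix of $(\ba,\bx)$. This matrix ranges over the convex set of positive semidefinite matrices with lower right block $I$, and each such matrix arises from a centered normal vector. If that vector has $\br=\bm0$, then $(\bx-Q\ba)_i$ is centered and independent of $a_i$. So $\ba$ is the outcome of the signal $s_i=a_i$, which proves (i).

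By \eqref{eq:basic}, the matrices with $\br=\bm0$ form a compact set, so an optimum exists. The function $\bm y\mapsto\sup\{U(\ba):\br(\ba)=\bm y\}$ is concave and at most $\Ge$. It is finite near $\bm0$, because $a_i=b_ix_i$ has slack $b_i-Q_{ii}b_i^2$. Let $2\bt$ be a supergradient at $\bm0$. Then $\ell_{\bt}\le\Gamma$, with equality at every optimal outcome. The first- and second-order conditions for a maximum of $\ell_{\bt}$ give the remaining claims.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:never}]
Suppose that an optimal signal informs every agent of $\bar x$. By \eqref{eq:foc}, $\E[\bar x(\bx-Q\ba)]=\bm0$, so $\E[\bar x\ba]=\one/n$. Multiply $M\ba=(I-\Theta)\bx$ by $\bar x$ and take expectations to get $M\one=\one-\bt$. By \eqref{eq:M1}, $Q\bt=\bm0$. Hence $\bt=\bm0$ and $\ba=\tQ^{-1}\bx$.

If $\Gamma=\Gp$, this applies to Tamura's public signal. Then $\bx=\tQ\ba$ is a function of the public message, so $\ba=Q^{-1}\bx$. Thus $L=2\tL$, which forces both graphs to be empty.

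If $G\subseteq\tG$ and $\tG$ has an edge, then $\tQ-Q$ is positive semidefinite and nonzero. Thus $\sum_ir_i(\tQ^{-1}\bx)=\tr[\tQ^{-1}(\tQ-Q)\tQ^{-1}]>0$, and $\tQ^{-1}\bx$ is not an outcome.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:full}]
Choose $\theta_i=\tQ_{ii}/Q_{ii}-1$. Then $0\le\theta_i\le Q_{ii}\theta_i=\beta(2\tilde d_i-d_i)\le1/2$. The off-diagonal entries of $M$ are $\beta g_{ij}(\theta_i+\theta_j)-2\beta\tilde g_{ij}\le0$. By \eqref{eq:M1}, its $i$th row sum is at least $1-\theta_i-Q_{ii}\theta_i\ge0$. So $M$ is diagonally dominant and $\ell_{\bt}$ is concave. For any outcome $\ba$, concavity gives
\[
U(\ba)-U(B\bx)\le2\,\E[(\ba-B\bx)'RB\bx],\qquad R=(I-\Theta)Q-M=Q(I+\Theta)-\tQ .
\]
The matrix $R$ has zero diagonal and $|R_{ij}|\le2\beta\tilde g_{ij}$, so $\|RB\bx\|\le\|R\|_F\le2\beta\sqrt{\delta n}$. By \eqref{eq:basic},
\[
\|\ba-B\bx\|^2\le\E[(\ba-B\bx)'Q(\ba-B\bx)]=\tr B-\E[\ba'Q\ba]\le n .
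\]
The difference in gains is therefore at most $4\beta\sqrt\delta\,n\le n/\sqrt\delta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Let $\ba$ be an optimal outcome. Put $b_i=\E[a_ix_i]$, $C_{ij}=\E[a_ix_j]$ for $j\ne i$, and $C_{ii}=0$. Bessel's inequality gives $b_i^2+\sum_jC_{ij}^2\le\E[a_i^2]$, and so $|\bm b|^2+\|C\|_F^2\le n$.

Let $\bxi$ be centered normal and independent of $\bx$, with the same second-moment matrix as $(a_i-b_ix_i)_i$. Put $s_i=a_i^0=b_ix_i+\xi_i$. Then $\E[a_i^0x_i]=b_i$ and
\[
\E[a_ia_j]-\E[a^0_ia^0_j]=C_{ij}b_j+b_iC_{ji},
\]
which vanishes for $i=j$. Consequently,
\[
U(\ba)-U(\ba^0)=4\beta\sum_{i,j}\tilde g_{ij}C_{ij}b_j\le4\beta\sqrt\delta\,|\bm b|\,\|C\|_F\le2\beta\sqrt\delta\,n .
\]
Also $r_i(\ba^0)=-\beta\sum_jg_{ij}(C_{ij}b_j+b_iC_{ji})$. By the Cauchy--Schwarz inequality,
\[
r_i(\ba^0)^2\le\beta^2\,\E[(a_i^0)^2]\Big(\sum_jg_{ij}b_j^2+\delta\sum_jC_{ji}^2\Big).
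\]
By normality, the error in Lemma~\ref{lem:stable} is $e_i=r_i(\ba^0)\,a_i^0/\E[(a_i^0)^2]$, or zero if $a_i^0=0$. Hence $\|\bm e\|^2\le\beta^2\delta n$, and the total loss is at most $(6+8\beta\delta)\beta\sqrt\delta\,n$.
\end{proof}

\section{Proofs for complete synergy graphs}

\begin{proof}[Proof of Theorem~\ref{thm:filter}]
\emph{The upper bound.} For $\theta<1/2$, the matrix $\tQ-2\theta Q$ is positive definite. So $\ell_{\theta\one}$ has the unique maximizer $(1-\theta)(\tQ-2\theta Q)^{-1}\bx$ and the maximum $F_G(\theta)$. Thus $\Gamma\le F_G(\theta)$. With $\alpha_j(\theta)=(1-\theta)/(\tilde\kappa_j-2\theta\kappa_j)$,
\[
F_G'=-2\sum_j\alpha_j(1-\kappa_j\alpha_j),\qquad F_G''=2\sum_j\frac{(1-2\kappa_j\alpha_j)^2}{\tilde\kappa_j-2\theta\kappa_j}.
\]
The term $j=1$ shows that $F_G''>0$. Moreover, $F_G'(0)<0$ and $F_G\to\infty$ as $\theta\uparrow1/2$. So $\theta^*$ is unique and lies in $(0,1/2)$.

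\emph{The equivalences.} The sum in (c) is $r_i(\ba^*)$. If (c) holds, then by normality $\ba^*$ is the outcome of $s_i=a_i^*$. Its gain is $\Gs$, which gives (a) and (b). If (a) holds, every optimal outcome maximizes $\ell_{\theta^*\one}$ and so equals $\ba^*$. This gives (c) and uniqueness.

Suppose that (b) holds, and take $\bt$ from Lemma~\ref{lem:dual}. Multiplying $M\ba=(I-\Theta)\bx$ by $\bar x$ and taking expectations gives
\begin{equation}\label{eq:c1}
c_1(\one-\bt-Q\bt)=\one-\bt .
\end{equation}
Averaging the coordinates yields $(2c_1-1)(1-2\bar\theta)=1$. Since $n(1-2\bar\theta)=\one'M\one\ge0$, it follows that $\bar\theta<1/2$ and $c_1>1/2$. Rewrite \eqref{eq:c1} as $[c_1Q+(c_1-1)I]\bt=(c_1-1)\one$. The matrix on the left is positive definite and has $\one$ as an eigenvector, so $\bt=\bar\theta\one$. Therefore $\Gamma=F_G(\bar\theta)\ge\Gs$, which gives (a).

\emph{Walk-regular graphs.} We have $\sum_ir_i(\ba^*)=-F_G'(\theta^*)/2=0$. So (c) holds if and only if all slacks are equal. Define
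\[
\psi(\lambda)=c\,\frac{t-\theta^*-(1+\theta^*)\beta\lambda}{(1-\varepsilon\lambda)^2},\qquad
c=\frac{1-\theta^*}{(1+t-2\theta^*)^2},\qquad
\varepsilon=\frac{2\theta^*\beta}{1+t-2\theta^*}.
\]
Then $\alpha_j(1-\kappa_j\alpha_j)=\psi(\lambda_j)$ for $j\ge2$. As $q_1(i)^2$ does not depend on $i$,
\begin{equation}\label{eq:diff}
r_i(\ba^*)-r_{i'}(\ba^*)=\psi(L)_{ii}-\psi(L)_{i'i'} .
\end{equation}
The matrix $\psi(L)$ is a polynomial in $L$, so \eqref{eq:diff} vanishes if $G$ is walk-regular.

\emph{Other graphs.} Let $k\ge1$ be the least power for which $L^k$ has a nonconstant diagonal, and choose $i,i'$ with $D=(L^k)_{ii}-(L^k)_{i'i'}\ne0$. By the implicit function theorem, $\theta^*$ is analytic in $\beta$. This includes $\beta=0$, where $F_G=n(1-\theta)^2/(1-2\theta)$ has a nondegenerate minimum at $0$. Hence $\theta^*\to0$ and $\varepsilon/\beta\to0$ as $\beta\downarrow0$. For $l\ge1$, the coefficient of $\lambda^l$ in the power series of $\psi$ is
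\[
c\beta\varepsilon^{l-1}\big[(l+1)(t-\theta^*)\varepsilon/\beta-l(1+\theta^*)\big].
\]
The entries of $L^l$ are at most $n^l$ in absolute value. So \eqref{eq:diff}, divided by $c\beta\varepsilon^{k-1}$, tends to $-kD\ne0$. Thus \eqref{eq:diff} is an analytic function of $\beta\in(0,\infty)$ that is not identically zero, and it vanishes on no interval. It is also semialgebraic, so its zero set is finite.
\end{proof}

The next lemma is the main step toward Theorem~\ref{thm:bounds}.

\begin{lemma}\label{lem:signs}
For each $T\subseteq N=\{1,\dots,n\}$, there is a profile $\ba^T$ with the following properties.
\begin{enumerate}
\item[(i)] $U(\ba^T)\ge\Gamma(O_n)$, with strict inequality if $T\ne N$.
\item[(ii)] For every $G$, $r_j(\ba^T)\le0$ for $j\in T$ and $r_i(\ba^T)\ge0$ for $i\notin T$.
\item[(iii)] If $G\ne O_n$, then $\br(\ba^N)\ne\bm0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S=N\setminus T$, $\epsilon=|T|/n$ and $f=1/(1+t)$. For any profile, put $\rho_i=\E[a_i(x_i-a_i)]$ and $Y_{il}=\E[a_i(a_i-a_l)]$, so that
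\begin{equation}\label{eq:r}
r_i=\rho_i-\beta\sum_lg_{il}Y_{il}.
\end{equation}
Let $\ba^\circ$ be an optimal outcome for $O_n$. It has $\rho_i=0$ for all $i$.

If $T=\emptyset$, take the efficient profile $a_i=f(x_i+t\bar x)$. It has $Y_{il}=f^2$ for $l\ne i$ and $\rho_i=2\beta(n-1)f^2$, so $r_i>0$. It differs from $\ba^\circ$, so (i) holds strictly. From now on, let $T\ne\emptyset$.

\emph{Step 1: a family of profiles.} For $0\le\theta<\hat\theta=(1+t)/(2+2\epsilon t)$, put
\[
h=\frac1{1+t-2\theta},\qquad b=(1-\theta)h,\qquad p=\epsilon t\theta h,\qquad k=\frac{t}{nf(1-2p)} .
\]
On this range, $h>0$ and $p$ increases from $0$ toward $1/2$. Direct calculation gives
\begin{equation}\label{eq:ids}
h-f=2\theta fh,\qquad f-b=\theta fh(t-1),\qquad 1-t[(1-\epsilon)f+\epsilon h]=f(1-2p).
\end{equation}
Consider $\ell(\ba)=U(\ba)-2\theta\sum_{j\in T}\rho_j(\ba)$. Its quadratic part is $-\E[\ba'(D-\frac tn\one\one')\ba]$, where $D$ is diagonal with entries $1/f$ on $S$ and $1/h$ on $T$. By \eqref{eq:ids}, $\frac tn\one'D^{-1}\one<1$, so $\ell$ is strictly concave. Its maximizer is
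\[
a_i=f(x_i+z)\quad(i\in S),\qquad a_j=bx_j+hz\quad(j\in T),
\]
where $z=t\bar a=k\big(f\sum_{i\in S}x_i+b\sum_{j\in T}x_j\big)$. Define
\[
Z=\E[z^2]=nk^2[(1-\epsilon)f^2+\epsilon b^2],\qquad \Delta=t+kf(t-1)-Z,
\]
\[
w=k(f-b)(t-1)=\frac tn\cdot\frac{\theta h(t-1)^2}{1-2p}\ge0 .
\]
Using $\E[zx_i]=kf$ on $S$ and $\E[zx_j]=kb$ on $T$, one finds
\begin{equation}\label{eq:rho}
\rho_i=f^2\Delta\quad(i\in S),\qquad \rho_j=h^2\big[\Delta-\theta(1+t-\theta)-w\big]\quad(j\in T).
\end{equation}
Since $b/f=1-\theta h(t-1)$, we have $t(1-\epsilon+\epsilon b^2/f^2)=t-2p(t-1)+p\theta h(t-1)^2$. It follows that
\begin{equation}\label{eq:Z}
t-\Delta=Z-kf(t-1)=\frac{t}{n(1-2p)^2}+\frac{p}{1-2p}\,w>0 .
\end{equation}

\emph{Step 2: the choice of $\theta$.} Consider the bracket in \eqref{eq:rho}. By \eqref{eq:Z}, it equals $t-t/n>0$ at $\theta=0$ and tends to $-\infty$ as $\theta\uparrow\hat\theta$. If $\hat\theta>1$, it is already negative at $\theta=1$. So it vanishes at some $\theta\in(0,\min\{1,\hat\theta\})$. Let $\ba^T$ be the corresponding profile. Then $b>0$, $\rho_j=0$ on $T$, and
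\begin{equation}\label{eq:Delta}
\Delta=\theta(1+t-\theta)+w>0 .
\end{equation}
Therefore $U(\ba^T)=\ell(\ba^T)\ge\ell(\ba^\circ)=\Gamma(O_n)$. If $S\ne\emptyset$, then $\rho_i>0$ on $S$, so $\ba^T\ne\ba^\circ$ and the inequality is strict. This proves (i).

\emph{Step 3: agents in $T$.} Let $j\in T$. For any other $l\in T$, $Y_{jl}=b^2>0$. By \eqref{eq:r}, this proves (iii). For $i\in S$,
\[
Y_{ji}=b^2+(h-f)kb^2+h\big[(h-f)Z-k(f^2-b^2)\big].
\]
By \eqref{eq:ids} and \eqref{eq:Z},
\[
k(f^2-b^2)\le2kf(f-b)=(h-f)\,kf(t-1)\le(h-f)Z .
\]
Thus $Y_{ji}>0$, and \eqref{eq:r} gives $r_j\le0$.

\emph{Step 4: agents in $S$.} Let $i\in S$. The equation $a_i=f(x_i+t\bar a)$ says that $x_i-a_i=2\beta\sum_l(a_i-a_l)$. Hence $\rho_i=2\beta\sum_lY_{il}$. Here $Y_{il}=f^2$ for the other members of $S$, and $Y_{il}$ has a common value $Y$ for $l\in T$. If $Y\ge0$, then $r_i\ge\rho_i/2>0$. If $Y<0$, then $r_i\ge f^2[\Delta-\beta(|S|-1)]$. So it suffices to show that
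\begin{equation}\label{eq:need}
\Delta\ge\beta(|S|-1)=\frac t2\Big(1-\epsilon-\frac1n\Big).
\end{equation}
If $\theta\ge(1-\epsilon)/2$, this follows from \eqref{eq:Delta}, which gives $\Delta\ge\theta t$. Otherwise $\theta<1/2$, so $th\le1$ and $p\le\epsilon(1-\epsilon)/2\le1/8$. By \eqref{eq:Delta}, $w\le\Delta$. Hence \eqref{eq:Z} gives $t-\Delta\le16t/(9n)+\Delta/6$, and
\[
\Delta\ge\frac{6t}7\Big(1-\frac{16}{9n}\Big)\ge\frac t2\Big(1-\frac2n\Big).
\]
Since $\epsilon\ge1/n$, this proves \eqref{eq:need}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}]
(i) The origin lies in the convex hull of the vectors $\br(\ba^T)$. If it did not, some $\bm c$ would satisfy $\bm c'\br(\ba^T)>0$ for all $T$. For $T=\{i:c_i>0\}$, this contradicts Lemma~\ref{lem:signs}(ii). So there are probability weights $\pi_T$ with $\sum_T\pi_T\br(\ba^T)=\bm0$. By Lemma~\ref{lem:dual}(i),
\[
\Gamma(G)\ge\sum_T\pi_TU(\ba^T)\ge\Gamma(O_n).
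\]
If $G\ne O_n$, then $\pi_N<1$ by Lemma~\ref{lem:signs}(iii), and the last inequality is strict.

Let $0<\theta<1/2$. Since $\lambda_j\le n$, we have $F_G(\theta)\le F_{K_n}(\theta)$, strictly unless $G=K_n$. Since $1+t-2\theta-\theta t>(1+t-2\theta)/2$, we also have $F_{K_n}(\theta)<2F_{O_n}(\theta)$. Both $K_n$ and $O_n$ are walk-regular, so Theorem~\ref{thm:filter} gives the rest of (i).

(ii) For $0<\theta<1/2$, $F_{O_n}(\theta)>\frac14\sum_j1/\tilde\kappa_j=\frac14\Ge$. Now apply (i).

(iii) For an outcome $\ba$, put $\bm y=Q\ba$ and $\bm z=2\bm y-\bx$. By \eqref{eq:basic}, $U(\ba)=\E[\bm y'V\bm y]\le\E[\bm y'V_+\bm y]$ and $\E[\bm z'B\bm z]=\tr B$. Also $V_+\preceq B$, because the two matrices share eigenvectors and $\omega_j\le1/\kappa_j$. The triangle inequality gives
\[
2\sqrt{\E[\bm y'V_+\bm y]}\le\sqrt{\E[\bm z'V_+\bm z]}+\sqrt{\E[\bx'V_+\bx]}\le\sqrt{\tr B}+\sqrt{\Gp}.
\]
This is the first inequality. The second follows from $\tr B\le n$ and $\Gp\ge1$. It is an equality only if $\tr B=n$ and $\Gp=1$, that is, only if $G=O_n$ and $t\ge1$. At $t=1$, with $y=1-2\theta$,
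\[
F_{O_n}(\theta)=\tfrac14\big(n+1+ny+1/y\big).
\]
The minimum is $(1+\sqrt n)^2/4$, at $y=1/\sqrt n$. For $t>1$, $F_{O_n}$ is strictly smaller at every $\theta$. This settles the equality case.

For sharpness in (i) and (ii), fix $t>2$ and let $n\to\infty$. Theorem~\ref{thm:large}, whose proof does not use the present theorem, gives $\Gamma(O_n)/n\to1/(4t)$ and $\Gamma(K_n)/n\to1/(2t)$. Since $\Ge/n\to1/(1+t)$, the ratio $\Gamma(O_n)/\Ge$ tends to $(1+t)/(4t)$, which approaches $1/4$ as $t\to\infty$.
\end{proof}

\section{Proofs for the extensions}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
We have $\|Q-(1+\eta)I\|_F^2=\sum_i(\beta d_i-\eta)^2+\beta^2\sum_id_i$, and similarly for $\tQ$. So near regularity implies
\begin{equation}\label{eq:frob}
\|Q-(1+\eta)I\|_F=o(\sqrt n),\qquad\|\tQ-(1+t)I\|_F=o(\sqrt n).
\end{equation}

\emph{Step 1: the upper bound.} For an outcome $\ba$, put $b_n=\E[\ba'\bx]/n\in[0,1]$ and $\bxi=\ba-b_n\bx$. Then $\E[\bxi'\bx]=0$ and $\|\bxi\|^2\le n$. If $A$ is symmetric and $\|A-\nu I\|_F=o(\sqrt n)$, then
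\begin{align*}
\E[\ba'A\ba]&=b_n^2\tr A+2b_n\E[\bxi'(A-\nu I)\bx]+\E[\bxi'A\bxi]\\
&=n\nu b_n^2+\E[\bxi'A\bxi]+o(n).
\end{align*}
Take $A=Q$ and $A=\tQ-Q$, both positive semidefinite, and use \eqref{eq:basic}. This gives $b_n\ge(1+\eta)b_n^2-o(1)$ and
\begin{equation}\label{eq:limit}
\frac{U(\ba)}n=b_n-(t-\eta)b_n^2-\frac1n\E[\bxi'(\tQ-Q)\bxi]+o(1),
\end{equation}
uniformly over outcomes. Hence $\limsup\Gamma/n\le\gamma$.

\emph{Step 2: a common error.} Call $k\ge0$ \emph{admissible} if there is a $\zeta$, independent of $\bx$, with mean zero, variance $k$ and $\E[kx_1-\zeta\mid x_1+\zeta]=0$. Every integer $k\ge0$ is admissible: take a sum of $k$ independent draws from $P$ and use symmetry. If $P$ is infinitely divisible, every $k\ge0$ is admissible. Indeed, let $\zeta$ have characteristic function $\phi^k$. Then for all $\tau$,
\[
\mathrm i\,\E\big[(kx_1-\zeta)e^{\mathrm i\tau(x_1+\zeta)}\big]=k\phi'\phi^k-\phi\,(\phi^k)'=0 .
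\]
For admissible $k$, put $b=1/(1+\eta+k)$, $s_i=x_i+\zeta$ and $a_i^0=bs_i$. Then $\|\ba^0\|^2\le n$ and
\[
\bx-Q\ba^0=b(k\bx-\zeta\one)-b\,[Q-(1+\eta)I]\bx .
\]
The $i$th coordinate of the first term has conditional mean zero given $s_i$. The second term has norm $o(\sqrt n)$. By Lemma~\ref{lem:stable}, the signal has gain
\[
U(\ba^0)+o(n)=2bn-b^2(\tr\tQ+kn)+o(n)=n\big[b-(t-\eta)b^2\big]+o(n).
\]
Taking $k=k^*$ proves sufficiency in (ii). It also proves the lower bound in (i) when $k^*=0$.

If $k^*>0$, then $b-(t-\eta)b^2=\gamma[1-(1-b/b^*)^2]$. Put $K=1+\eta+\lfloor k^*\rfloor\ge1$ and $e=k^*-\lfloor k^*\rfloor$. One of the integers $\lfloor k^*\rfloor$ and $\lfloor k^*\rfloor+1$ gives
\[
|1-b/b^*|=\min\Big\{\frac eK,\frac{1-e}{K+1}\Big\}\le\frac1{2K+1}\le\frac13 .
\]
This proves the lower bound in (i).

\emph{Step 3: sharpness of $8/9$.} In the stated example, $t=2/3$, $\eta=0$ and $\gamma=3/8$. Every outcome has $a_i=\E[x_i\mid s_i]\in[-1,1]$. Put $c=\ba'\bx/n$. By \eqref{eq:basic}, $\E[c]=\|\ba\|^2/n$, and so
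\[
3U(\ba)/n=\E[c+2\bar a^2]=\E\big[2c-|\ba|^2/n+2\bar a^2\big].
\]
Expanding $|\ba-\bar a\one-c\bx|^2\ge0$ gives $|\ba|^2/n\ge\bar a^2+c^2-2|\bar x|$. Next, $c\pm\bar a=\frac1n\sum_ia_i(x_i\pm1)\le1\pm\bar x$. Thus $|\bar a|\le1-c+|\bar x|$. Since $0\le|\bar a|+1-c\le3$, this gives $\bar a^2-(1-c)^2\le3|\bar x|$. Combining these bounds,
\[
3U(\ba)/n\le1+\E\big[\bar a^2-(1-c)^2+2|\bar x|\big]\le1+5/\sqrt n .
\]
Hence $\Gamma/n\to1/3=\frac89\gamma$.

\emph{Step 4: necessity of infinite divisibility.} Fix $k>0$. Take $G_n=O_n$, $\tG_n=K_n$, $t=(k+1)/2$ and $\beta_n=t/(2n)$. Put $b=b^*=1/(k+1)$, and suppose that some outcomes satisfy $U(\ba)/n\to\gamma$. By \eqref{eq:limit}, $b_n\to b$ and $\|\bxi-\bar\xi\one\|^2=o(n)$. With $\zeta_n=\bar a/b$, it follows that
\begin{equation}\label{eq:close}
\frac1n\sum_j\E\big[(a_j-b(x_j+\zeta_n))^2\big]\to0 .
\end{equation}
The $\zeta_n$ are bounded in $L^2$. Pass to a subsequence along which they converge in law, and let $\psi_k$ be the characteristic function of the limit.

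By \eqref{eq:foc}, $\E[(x_j-a_j)e^{\mathrm i\tau a_j/b}]=0$. Average over $j$ and replace $a_j$ by $b(x_j+\zeta_n)$. By \eqref{eq:close} and the Cauchy--Schwarz inequality, the resulting error tends to zero. So
\[
\E\Big[e^{\mathrm i\tau\zeta_n}\,\frac1n\sum_j(kx_j-\zeta_n)e^{\mathrm i\tau x_j}\Big]\to0 .
\]
The averages of $e^{\mathrm i\tau x_j}$ and $x_je^{\mathrm i\tau x_j}$ converge in $L^2$ to $\phi(\tau)$ and $-\mathrm i\phi'(\tau)$, and the $\zeta_n$ are uniformly integrable. Therefore $k\phi'\psi_k=\phi\,\psi_k'$ on $\mathbb R$. It follows that $\psi_k=\exp(k\log\phi)$ on the largest interval $J$ around zero on which $\phi\ne0$.

Suppose that this holds for every $k>0$. As $k\downarrow0$, $\psi_k\to1$ on $J$. Characteristic functions satisfy $1-\mathrm{Re}\,\psi(2\tau)\le4(1-\mathrm{Re}\,\psi(\tau))$, so $\psi_k\to1$ on $\mathbb R$. At a finite endpoint of $J$, however, continuity would give $|\psi_k|=|\phi|^k=0$ for all $k$. Thus $J=\mathbb R$, and $\phi^k$ is a characteristic function for every $k>0$. So $P$ is infinitely divisible.

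\emph{Step 5: public signals.} Put $\omega=(1+2\eta-t)/(1+\eta)^2$. The matrices $B$, $Q$ and $\tQ$ have bounded operator norms, so \eqref{eq:frob} gives $\|V-\omega I\|_F=o(\sqrt n)$. Hence $\frac1n\tr V_+\to\max\{0,\omega\}$. This is the larger of the values of $b-(t-\eta)b^2$ at the two endpoints $0$ and $1/(1+\eta)$. It equals $\gamma$ if and only if $k^*=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exch}]
Put $w_i=x_i-\bar x$, so that $\Ge=n\E[\bar x^2]+\|\bm w\|^2/(1+t)$. Let $K=\lceil5t/2\rceil$ and $b=1/(K+t/2)$. Consider the equations
\begin{equation}\label{eq:pi}
\pi_i=b\Big[K+\beta\sum_jg_{ij}\Big(1+\frac{\pi_i\pi_j}{n-1}\Big)\Big],\qquad i=1,\dots,n .
\end{equation}
Since $\beta n=t/2$, the right side maps $[0,1]^n$ into itself. By Brouwer's theorem, there is a solution in $[0,1]^n$.

Let $y_i$ equal $w_i$ with probability $\pi_i$, and a uniformly chosen coordinate of $\bm w$ otherwise. Let $\zeta$ be the sum of $K-1$ coordinates of $\bm w$, chosen uniformly with replacement. All these randomizations are independent. Agent $i$ observes $\bar x$ and $y_i+\zeta$. I claim that the outcome is $a_i=\bar x+b(y_i+\zeta)$.

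Condition throughout on the multiset of local states. Then $\bx$ is a uniformly random ordering of this multiset. The variable $y_i$ and the $K-1$ summands of $\zeta$ are independent, identically distributed and centered, and $\zeta$ is independent of $(\bm w,\bm y)$. Moreover, for $j\ne i$,
\[
\E[w_i\mid y_i]=\pi_iy_i,\qquad \E[y_j\mid y_i]=-\frac{\pi_i\pi_j}{n-1}\,y_i,\qquad \E[y_i\mid y_i+\zeta]=\frac{y_i+\zeta}K .
\]
Now $(\bx-Q\ba)_i=w_i-b(y_i+\zeta)-\beta b\sum_jg_{ij}(y_i-y_j)$. By \eqref{eq:pi}, its conditional mean given $y_i+\zeta$ is zero. This implies \eqref{eq:foc} and proves the claim.

Return to unconditional expectations. We have $\|\ba\|^2=n\E[\bar x^2]+b^2K\|\bm w\|^2$ and $\|\ba-\bar a\one\|^2\le b^2\|\bm y\|^2=b^2\|\bm w\|^2$. The last identity in \eqref{eq:basic} holds for any prior, so
\[
U(\ba)\ge\|\ba\|^2-t\,\|\ba-\bar a\one\|^2\ge n\E[\bar x^2]+b^2(K-t)\|\bm w\|^2 .
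\]
Write $K=5t/2+e$ with $0\le e<1$. Then $6(1+t)(K-t)-(K+t/2)^2=9t+6e-e^2>0$. Hence $b^2(K-t)>1/(6(1+t))$, and $U(\ba)\ge\frac16\Ge$.
\end{proof}

\end{document}
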